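\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bn}[1][n]{\beta^{(#1)}}
\newcommand{\hn}[1][n]{h^{(#1)}}
\newcommand{\Hn}[1][n]{H^{(#1)}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of Prokaj's criterion for the strong mixing
  of the L\'evy transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Evaluate the first $n$ iterated L\'evy transforms of a Brownian path at time
  one, and let $Z_n$ be the smallest absolute value obtained. Prokaj proved
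  that $\liminf Z_{n+1}/Z_n$ is an invariant variable with values in
  $\{0,1\}$, and that the L\'evy transformation is strongly mixing if this
  variable vanishes almost surely. We give a short proof, which also yields
  exactness. It rests on Lebesgue's differentiation theorem, It\^o's
  representation theorem and the reflection principle. Malric's theorem on
  the density of zeros is not needed.
\end{abstract}

\section{Introduction}

Let $\beta$ be the coordinate process on $C[0,\infty)$ under the Wiener
measure $\P$. Its L\'evy transform
\[
  (\T\beta)_t=\int_0^t\sign(\beta_s)\dd\beta_s
\]
is again a Brownian motion, so $\T$ is a measure-preserving map of the Wiener
space. The problem of its ergodicity is recorded in Revuz and Yor
\cite[p.~257]{RY}. Malric showed that the zeros of the iterates
$\bn=\T^n\beta$ are dense in time \cite{M03}, and later that almost every
orbit is dense in the path space \cite{M12}; see also Brossard and Leuridan
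\cite{BL}.

Write $Z_n=\min_{0\le k<n}|\bn[k]_1|$. Prokaj \cite[Theorem~8]{P13} proved
that $\liminf Z_{n+1}/Z_n$ is invariant and takes only the values $0$ and $1$,
and that
\begin{equation}\label{eq:star}
  \liminf_{n\to\infty}\frac{Z_{n+1}}{Z_n}<1\quad\text{almost surely}\tag{$*$}
\end{equation}
implies strong mixing. Together with \cite[Theorem~9]{P13}, his later note
\cite{P14} improves the conclusion to exactness. In a recent preprint, Ling
\cite{Ling} verifies \eqref{eq:star} and concludes that $\T$ is exact. The
passage from \eqref{eq:star} to exactness is quoted there from \cite{P13,P14},
see \cite[Proposition~2.1]{Ling}, so Prokaj's criterion remains a part of the
solution of the ergodicity problem.

In this paper we give a short proof of the criterion, exactness included
(Theorem~\ref{thm:main}). We also derive the sufficient conditions of
\cite[Theorem~11]{P13}, which concern the hitting times of small
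neighborhoods of zero (Theorem~\ref{thm:tight}). The statements are Prokaj's.
We do not reprove Ling's result that \eqref{eq:star} holds, and we do not use
it.

Several ingredients come from \cite{P13}: steering one iterate to zero while
the earlier ones stay away from it, reflecting the path at that zero, and
combining Lebesgue's theorem with Fubini's theorem and scaling. It\^o's
representation in the filtration of $\bn$ is used in \cite{P14}. The new step
is to apply Lebesgue's theorem to \emph{the It\^o integrand of a tail
variable}. In \cite{P13} the reflection serves to make a covariance small, so
it must succeed with probability close to one. This is arranged by means of
porous random sets, Blumenthal's law, stopping times and Malric's density
theorem, after which a weak convergence argument leads from covariances to
mixing. To contradict Lebesgue's theorem, any fixed positive probability of
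success is enough, and these steps can be left out.

Section~\ref{sec:results} sets up the argument and states the results. The
proofs are in Section~\ref{sec:proofs}. They use only textbook facts, and no
result of \cite{P13,P14} or \cite{M03,M12}.

\section{Results and tools}\label{sec:results}

\subsection{Tail variables}

All $\sigma$-fields are completed with the $\P$-null sets, $(\F_t)$ is the
filtration of $\beta$, and $\sign(0)=1$. Each iterate is an
$(\F_t)$-Brownian motion, since
\[
  \bn_t=\int_0^t\hn_s\dd\beta_s,\qquad\text{where}\quad
  \hn_s=\prod_{0\le k<n}\sign(\bn[k]_s).
\]
Tanaka's formula \cite[Chapter~VI]{RY} reads
\begin{equation}\label{eq:tanaka}
  \bn[n+1]=|\bn|-L^{(n)}.
\end{equation}
The local time $L^{(n)}$ is continuous, is constant on every interval where
$\bn$ has no zero, and is a measurable function of the path $|\bn|$. In
particular, $\sigma(\bn[n+1])\subset\sigma(|\bn|)$.

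The map $\T$ is called \emph{exact} if the tail $\sigma$-field
$\bigcap_n\sigma(\bn)$ is trivial. It is then strongly mixing, hence ergodic:
for any events $B,B'$, reverse martingale convergence gives
\[
  \bigl|\P(B\cap\T^{-n}B')-\P(B)\P(B')\bigr|
  \le\E\bigl|\P(B\mid\bn)-\P(B)\bigr|\to0 .
\]

Let $F$ be a square integrable, tail measurable variable. By It\^o's
representation theorem \cite[Chapter~V, \S3]{RY}, for every $n\ge0$ there is a
process $\Hn\in L^2(\mathrm{d}s\otimes\P)$, predictable in the filtration of
$\bn$, such that
\[
  F-\E F=\int_0^\infty\Hn_s\dd\bn_s=\int_0^\infty\hn_s\Hn_s\dd\beta_s .
\]
The left side does not depend on $n$, so by the It\^o isometry
\begin{equation}\label{eq:H}
  \Hn[0]=\hn\Hn\qquad\text{$\mathrm{d}s\otimes\P$-almost everywhere, for all $n$.}
\end{equation}
To prove exactness we have to deduce that $\Hn[0]=0$.

\subsection{Iterated paths near zero}

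For $t>0$ and $n\ge1$ put
\[
  Z_n(t)=\min_{0\le k<n}|\bn[k]_t|,\qquad
  X(t)=\liminf_{n\to\infty}\frac{Z_{n+1}(t)}{Z_n(t)},\qquad X=X(1).
\]
For fixed $t$ the ratios lie in $(0,1]$ almost surely. Their joint law does
not depend on $t$, because $\T$ commutes with Brownian scaling.

Fix $\delta\in(0,1)$. For $t,r>0$ and $n\ge1$ let $J=[t+r^2,t+2r^2]$, let
$\tau$ be the first zero of $\bn$ in $[t,\infty)$, and set
\[
  A=A(t,r,n)=\bigl\{|\bn_t|<r,\ Z_n(t)>(1+2\delta)r\bigr\}\in\F_t .
\]
On $A$, the path $\bn$ has room to reach zero before any earlier iterate does.
Let $G=G(t,r,n)$ be the event that it goes there and then stays close:
\begin{itemize}
\item[(a)] $\tau\le t+r^2$, and $|\bn_u-\bn_t|<r$ for $t\le u\le\tau$;
\item[(b)] $|\bn_u|<\delta^2r$ for $\tau\le u\le t+2r^2$.
\end{itemize}
As $\bn$ does not cross zero on $[t,\tau]$, the event $G$ is determined by the
path $|\bn|$.

\begin{lemma}\label{lem:G}
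  There is a constant $c>0$, depending only on $\delta$, such that almost
  surely
  \begin{itemize}
  \item[\rm(i)] $\P(G\mid\F_t)\ge c$ on $A$;
  \item[\rm(ii)] on $A\cap G$ we have $\hn_s=\hn_t$ and
    $Z_{n+1}(s)<\delta Z_n(s)$ for all $s\in J$.
  \end{itemize}
\end{lemma}

By Lebesgue's theorem, a bounded process is close to its value at a typical
time $t$ on most of $J$, when $r$ is small. So if it averages to zero over
$G$, that value should be zero. The next proposition makes this precise.

\begin{proposition}\label{prop:V}
  Let $V$ be a bounded progressively measurable process. Suppose that for all
  $t,r>0$ and $n\ge1$,
  \begin{equation}\label{eq:V}
    \E(V_s\one_{A\cap G}\mid\F_t)=0\quad\text{for almost every $s\in J$.}
  \end{equation}
  Then, for almost every $t>0$, we have $V_t=0$ almost surely on
  $\{(1+2\delta)X(t)<1\}$.
\end{proposition}

We shall apply it twice, to an indicator process and to $\tanh\Hn[0]$. This
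gives the two substantial assertions of Prokaj's theorem.

\begin{theorem}\label{thm:main}
  Almost surely, $X\circ\T=X$ and $X\in\{0,1\}$. Moreover, exactly one of the
  following holds:
  \begin{itemize}
  \item[\rm(i)] $X=1$ almost surely;
  \item[\rm(ii)] $0<\P(X=1)<1$, and $\T$ is not ergodic;
  \item[\rm(iii)] $X=0$ almost surely, and $\T$ is exact, hence strongly
    mixing.
  \end{itemize}
  In particular, \eqref{eq:star} implies that $\T$ is exact.
\end{theorem}

Finally, let $\nu(x)=\inf\{n\ge0:|\bn_1|<x\}$. A family $(\xi_i)$ of
$[0,\infty]$-valued variables is called tight if
$\lim_{K\to\infty}\sup_i\P(\xi_i\ge K)=0$.

\begin{theorem}\label{thm:tight}
  The family $\{x\nu(x):0<x<1\}$ is tight if and only if $\{nZ_n:n\ge1\}$ is.
  In that case \eqref{eq:star} holds, and $\T$ is exact.
\end{theorem}

By Markov's inequality, this applies when $\E\nu(x)=O(1/x)$ as $x\to0$, and
when $\E Z_n=O(1/n)$.

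\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:G}}

(i) Given $\F_t$, with probability $\frac12\P(\max_{[0,1]}|\beta|\ge1)$ the
increment $\bn_{t+\cdot}-\bn_t$ first leaves $(-r,r)$ within time $r^2$ and
through the endpoint $-r\sign(\bn_t)$. On $A$ the path $\bn$ then passes
through zero on the way, so (a) holds. The event (a) belongs to $\F_\tau$, and
the strong Markov property at $\tau$ gives the claim with
\[
  c=\tfrac12\,\P\Bigl(\max_{[0,1]}|\beta|\ge1\Bigr)\,
  \P\Bigl(\max_{[0,2]}|\beta|<\delta^2\Bigr).
\]

(ii) Let $\rho=\inf\{u\ge t:Z_n(u)=0\}$. By \eqref{eq:tanaka}, the paths
$\bn[0],\dots,\bn$ have the same increments on $[t,\rho]$, up to sign. On
$A\cap G$ we have $|\bn_u-\bn_t|<(1+\delta)r$ throughout $[t,t+2r^2]$, and
therefore
\[
  Z_n(u)\ge Z_n(t)-|\bn_u-\bn_t|>\delta r
  \qquad\text{for $t\le u\le\rho\wedge(t+2r^2)$.}
\]
This forces $\rho>t+2r^2$. Hence for $s\in J$ we have $\hn_s=\hn_t$, and
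$Z_{n+1}(s)\le|\bn_s|<\delta^2r<\delta Z_n(s)$. \qed

\subsection{Proof of Proposition~\ref{prop:V}}

Apply Lebesgue's differentiation theorem to each path of $V$. By Fubini's
theorem, almost every $t>0$ has the property that
\[
  D_r:=\frac1{r^2}\int_{t+r^2}^{t+2r^2}|V_t-V_s|\dd s\to0
  \quad\text{almost surely, as $r\to0$.}
\]
Fix such a $t$, and from now on take $r$ rational. Conditional dominated
convergence, applied to $\sup_{r<1/m}D_r$ as $m\to\infty$, shows that
$\E(D_r\mid\F_t)\to0$ almost surely. On the other hand, by \eqref{eq:V} and
Lemma~\ref{lem:G}(i), almost surely on $A(t,r,n)$,
\[
  \E(D_r\mid\F_t)\ge
  \Bigl|\E\Bigl(\frac1{r^2}\int_J(V_t-V_s)\one_{A\cap G}\dd s\Bigm|\F_t\Bigr)\Bigr|
  =|V_t|\,\P(G\mid\F_t)\ge c|V_t| .
\]
There are countably many pairs $(r,n)$. So, outside a null set, $V_t=0$
whenever $\bigcup_nA(t,r,n)$ occurs for arbitrarily small $r$.

This is the case when $(1+2\delta)X(t)<1$. Indeed, then
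$(1+2\delta)Z_{n+1}(t)<Z_n(t)$ for infinitely many $n$, so $Z_n(t)\to0$. For
each such $n$ we have $|\bn_t|=Z_{n+1}(t)$, and $A(t,r,n)$ occurs for every
$r$ strictly between $Z_{n+1}(t)$ and $Z_n(t)/(1+2\delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Invariance.} We have $Z_{n+1}=|\beta_1|\wedge(Z_n\circ\T)$ and
$\beta_1\neq0$ almost surely. If $Z_n\to0$, then $Z_n\circ\T=Z_{n+1}$ for
large $n$, so $X\circ\T=X$. Otherwise both $Z_n$ and $Z_n\circ\T$ decrease to
positive limits, and $X\circ\T=X=1$. In particular, $\T$ is not ergodic if
$0<\P(X=1)<1$.

\medskip\noindent
\emph{The values of $X$.} Let $V_s$ be the indicator of the event that
$Z_{n+1}(s)\ge\delta Z_n(s)$ for all $n\ge1$. By Lemma~\ref{lem:G}(ii),
$V_s\one_{A\cap G}=0$ for $s\in J$, so \eqref{eq:V} holds. The conclusion of
Proposition~\ref{prop:V} is thus true for some $t$, and by scaling for $t=1$:
\[
  \inf_{n\ge1}\frac{Z_{n+1}}{Z_n}<\delta
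  \quad\text{almost surely on $\{(1+2\delta)X<1\}$.}
\]
Letting $\delta\to0$ along a sequence, we see that the infimum is zero almost
surely on $\{X<1\}$. Every ratio is positive, so $X=0$ there.

\medskip\noindent
\emph{Exactness.} Take any $\delta\in(0,1)$. Let $F$ be a square integrable
tail variable with integrands $\Hn$, and put $V=\tanh\Hn[0]$. We check
\eqref{eq:V}. Use \eqref{eq:H} with index $n+1$, the oddness of $\tanh$, and
Lemma~\ref{lem:G}(ii). For almost every $s\in J$ they give, almost surely,
\[
  V_s\one_{A\cap G}=\one_A\hn_t\cdot\xi,\qquad\text{where}\quad
  \xi=\sign(\bn_s)\,\one_G\tanh\Hn[n+1]_s .
\]
The factor $\one_A\hn_t$ is $\F_t$-measurable. Both $\one_G$ and $\Hn[n+1]_s$
are functions of the path $|\bn|$, the latter by \eqref{eq:tanaka}.

Now regard $\xi$ as a function of the path $\bn$, and replace this path by its
negative after $\tau$. By the strong Markov property, this preserves the
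conditional law of $\bn$ given $\F_t$. It leaves $|\bn|$ unchanged. On $G$ it
reverses $\sign(\bn_s)$, because $\tau\le s$ there and $\bn_s\ne0$ almost
surely. So it turns $\xi$ into $-\xi$. Hence $\E(\xi\mid\F_t)=0$, which proves
\eqref{eq:V}.

If $X=0$ almost surely, then by scaling $X(t)=0$ almost surely for each $t>0$.
Proposition~\ref{prop:V} gives $\Hn[0]=0$ almost everywhere, so $F$ is
constant and $\T$ is exact. \qed

\subsection{Proof of Theorem~\ref{thm:tight}}

We follow the argument of \cite{P13}, which is credited there to the referee.
For $n\ge1$, the inequalities $\nu(x)\ge n$ and $Z_n\ge x$ are equivalent.
Taking first $x=K/n$ and then $n=\lceil K/x\rceil$, we get for every $K>0$
\[
  \limsup_{n\to\infty}\P(nZ_n\ge K)\le\sup_{0<x<1}\P(x\nu(x)\ge K)
  \le\sup_{n\ge1}\P(nZ_n\ge K).
\]
Each $nZ_n$ is finite, so the two tightness conditions are equivalent.

Assume that they hold. Almost surely, $\nu(x)$ is then finite for all $x>0$,
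and it tends to infinity as $x\to0$. For $n=\nu(x)\ge1$ we have
$Z_{n+1}=|\bn_1|<x\le Z_n$. Consequently $|\bn[\nu(x)]_1|/x\to1$ on $\{X=1\}$.
Each $\bn[k]_1$ is standard normal, so for $\varepsilon\in(0,1)$ its absolute
value lies in $((1-\varepsilon)x,x)$ with probability at most $\varepsilon x$.
Fatou's lemma and a union bound over $0\le k<K/x$ give
\[
  \P(X=1)\le\liminf_{x\to0}\P\bigl(|\bn[\nu(x)]_1|>(1-\varepsilon)x\bigr)
  \le\sup_{0<x<1}\P(x\nu(x)\ge K)+(K+1)\varepsilon .
\]
Let $\varepsilon\to0$ and then $K\to\infty$. We obtain \eqref{eq:star}, and
Theorem~\ref{thm:main} shows that $\T$ is exact. \qed

\end{document}
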